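# Multi-Sender Index Coding: The Capacity Region for Four Messages and the Insufficiency of Linear Codes for Five

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the capacity region of every multi-sender unicast index-coding instance with at most four messages, for arbitrary senders and link capacities. It is attained by the Cooperative Composite Coding (CCC) of Li, Ong and Johnson, without sender partitioning or time sharing. We then show that four is the exact threshold. A scheme with linearly dependent composite indices contains CCC and its later fractional extension, outperforms both on a five-message instance, and achieves the capacity region for a class of digraphs of any size. On a second five-message instance, a nonlinear code outperforms every vector linear code over every finite field.

**Index Terms.** Capacity region, composite coding, index coding, linear codes, nonlinear codes.

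## I. Introduction

In index coding [1], messages are broadcast to receivers that already know some of them. In the multi-sender problem [2], each sender stores only some of the messages and has its own broadcast link. The capacity region then depends on the side information, the placement of the messages and the link capacities.

### A. Background and Related Works

With one sender, composite coding achieves the capacity region for up to five messages [3], and linear codes are optimal in the same range [4]. Linear codes are not optimal in general [5], [6]. The smallest single-sender unicast example we know of in which vector linear codes fall short has 36 messages [7].

Sadeghi *et al.* [8] extended composite coding to several senders and solved all three-message instances. Li, Ong and Johnson [9] introduced CCC, in which senders that share a set of messages compress it to a common index. For four messages and fifteen unit-capacity senders, they found the capacity region for 110 of the 218 side-information digraphs. They asked whether CCC is optimal for all instances with four or five messages and arbitrary link capacities.

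Liu *et al.* [10], [11] added fractional rate allocation and let each receiver choose which senders to listen to. Their inner bound contains that of CCC. With new outer bounds, it gave the sum-capacity for all 218 digraphs when the link capacities are equal. To our knowledge, the question of [9] has remained open. Linear multi-sender codes have been studied separately through rank minimization [12], [13].

### B. Our Contributions

We answer the question of [9] affirmatively for four messages and negatively for five. The negative answer holds even if composite coding is replaced by arbitrary linear coding. Table I summarizes the results.

**Table I. Summary of results**

| Instances | Result | Location |
|---|---|---|
| All | An inner bound containing those of [9], [11] | Proposition 2 |
| Residual sets are disjoint cycles | Capacity region | Proposition 3 |
| At most four messages | Capacity region, attained by CCC | Proposition 4 |
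| Five messages, three senders | Linear codes beat composite coding | Proposition 5 |
| Five messages, four senders | Nonlinear codes beat linear codes | Proposition 6 |

Section II gives the model, and Section III recalls composite coding. Section IV presents the results, which Section V compares with earlier work. Section VI concludes, and two longer proofs appear in the appendices.

*Notation:* We write $[1:N]=\{1,\dots,N\}$, $R(\mathcal T)=\sum_{i\in\mathcal T}R_i$ and $C(\mathcal K)=\sum_{k\in\mathcal K}C_k$. A set used as a subscript selects a subtuple. Logarithms are binary.

## II. Problem Setup and Definitions

We use the model of [9], with $N$ independent messages $M=(M_1,\dots,M_N)$.

- Sender $k\in[1:K]$ holds $M_{\mathcal S_k}$ and has a noiseless link of capacity $C_k>0$ to all receivers. Every message is held by some sender.
- Receiver $j\in[1:N]$ wants $M_j$ and knows $M_{\mathcal A_j}$, where $j\notin\mathcal A_j$.

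The side-information digraph has an arc $j\to i$ whenever $i\in\mathcal A_j$.

**Definition 1 (Multi-Sender Index Code).** In a code of length $n$, message $M_j$ consists of $\lceil nR_j\rceil$ uniform bits. Sender $k$ broadcasts a function $L_k$ of $M_{\mathcal S_k}$ with at most $nC_k$ bits. Receiver $j$ estimates $M_j$ from $L=(L_1,\dots,L_K)$ and $M_{\mathcal A_j}$. The capacity region $\mathcal C$ is the closure of the set of rate tuples for which the error probability can tend to zero.

In a *linear* code, the messages are vectors $x_j\in\mathbb F^{r_j}$ over a finite field, and sender $k$ applies a linear map into $\mathbb F^{c_k}$. The *kernel* is the space of message vectors on which all outputs vanish. A subspace $\mathcal Z$ is *admissible* if, for every $j$,

$$z\in\mathcal Z,\quad z_{\mathcal A_j}=0\quad\Longrightarrow\quad z_j=0. \tag{1}$$

A linear code has zero error if its kernel is admissible, and error probability at least $1/2$ otherwise. Let $\mathcal C_{\rm lin}\subseteq\mathcal C$ be the closed convex hull of the rate tuples achieved by linear codes over all finite fields.

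**Definition 2 (Residual Sets).** A *stopping set* is a vertex set in which every vertex has an out-neighbor. Let $\mathcal T^*$ be the largest stopping set contained in $\mathcal T$. The *residual set* of receiver $j$ is $\mathcal B_j=(\mathcal A_j^c)^*$. It never contains $j$.

We obtain $\mathcal T^*$ from $\mathcal T$ by repeatedly deleting a vertex with no out-neighbor among those remaining. Each deleted message can be decoded from $L$ and the messages outside the remaining set. Hence Fano's inequality gives, for codes with vanishing error,

$$H(M_{\mathcal T}\mid L,M_{\mathcal T^c})=H(M_{\mathcal T^*}\mid L,M_{(\mathcal T^*)^c})+o(n). \tag{2}$$

## III. Preliminaries

We restate the composite-coding bounds with non-strict inequalities. For a set $\mathcal K$ of senders, let $\mathcal I_{\mathcal K}$ be the family of nonempty sets $\mathcal J$ with $\mathcal J\subseteq\mathcal S_k$ for some $k\in\mathcal K$.

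Receiver $j$ chooses a possibly empty sender set $P_j$ and a decoding set $\mathcal D_j$ with $j\in\mathcal D_j\subseteq\mathcal A_j^c$. Let $\mathbf P$ and $\mathbf D$ denote the tuples of these choices.

**Proposition 1 ([9], [11]).** *Let $\mathcal R_{\rm F}$ be the set of tuples $R_j=\sum_{\mathbf P,\mathbf D}R_j(\mathbf P,\mathbf D)$ for which there are link shares with $\sum_{\mathbf P}C_k(\mathbf P)\le C_k$ and composite rates $\gamma_{\mathcal J}(\mathbf P,\mathbf D)$, all variables being nonnegative, such that*

$$\sum_{i\in\mathcal T}R_i(\mathbf P,\mathbf D)\le\sum_{\substack{\mathcal J\in\mathcal I_{P_j},\ \mathcal J\subseteq\mathcal D_j\cup\mathcal A_j\\ \mathcal J\cap\mathcal T\ne\emptyset}}\gamma_{\mathcal J}(\mathbf P,\mathbf D), \tag{3a}$$

$$\sum_{\mathbf D}\ \sum_{\substack{\mathcal J\in\mathcal I_{P_j}\setminus\mathcal I_{P_j\setminus\mathcal K}\\ \mathcal J\not\subseteq\mathcal A_j}}\gamma_{\mathcal J}(\mathbf P,\mathbf D)\le\sum_{k\in\mathcal K}C_k(\mathbf P) \tag{3b}$$

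*for all $\mathbf P$, $\mathbf D$, $j$, $\mathcal T\subseteq\mathcal D_j$ and $\mathcal K\subseteq P_j$. Then $\mathcal R_{\rm F}\subseteq\mathcal C$.*

This is fractional composite coding. In the CCC region $\mathcal R_{\rm CLS}$ of [9, Proposition 3], the active receivers of each group share one sender set. The single-group region $\mathcal R_{\rm C}$ is the convex hull of the regions obtained with $P_j=[1:K]$ for all $j$ and one choice of $\mathbf D$. Thus $\mathcal R_{\rm C}\subseteq\mathcal R_{\rm CLS}\subseteq\mathcal R_{\rm F}$.

We need the following standard argument from random linear coding; compare [14].

**Lemma 1.** *Let $\phi_1,\dots,\phi_K$ be linear maps on a finite-dimensional space $E$ over $\mathbb F_q$. Suppose that for all $\mathcal K\subseteq[1:K]$,*

$$\dim\{e\in E:\phi_k(e)=0\text{ for all }k\notin\mathcal K\}\le\sum_{k\in\mathcal K}c_k .$$

*If $G_k$ are independent uniform linear maps into $\mathbb F_q^{c_k}$, then $(G_k\phi_k)_k$ is injective with probability at least $1-2^K/(q-1)$.*

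*Proof.* Fix $\mathcal K$ and put $c=\sum_{k\in\mathcal K}c_k$. At most $q^c/(q-1)$ lines $\langle e\rangle$ satisfy $\{k:\phi_k(e)\neq0\}=\mathcal K$. Each is annihilated with probability $q^{-c}$. Sum over $\mathcal K$. ∎

**Lemma 2.** *Every integer solution of (3) is realized by a linear code with linear composite indices. For each $\mathbf P$, receiver $j$ recovers all indices in $\mathcal I_{P_j}$ from the senders in $P_j$ and its side information. For each $\mathbf D$, it then recovers the sub-messages in $\mathcal D_j$ from those indices that satisfy $\mathcal J\subseteq\mathcal D_j\cup\mathcal A_j$. Consequently, $\mathcal R_{\rm F}\subseteq\mathcal C_{\rm lin}$.*

*Proof.* Let each index be a random linear function of its sub-messages. For each $\mathbf P$, let each sender apply a random linear map to the indices it holds.

For the first decoding step, let $E$ be the space of unknown indices. The hypothesis of Lemma 1 is then (3b).

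For the second step, let $E$ be the space of sub-messages in $\mathcal D_j$, with one coordinate projection for each usable index. Given a collection of these indices, let $\mathcal T$ consist of the sub-messages that occur in no usable index outside the collection. Then (3a) gives the hypothesis.

All steps succeed simultaneously when $q$ is large. The last claim follows because (3) defines a rational polyhedral cone, in which rational points are dense. ∎

## IV. Main Results

**Theorem 1.**

1. *If $N\le4$, then $\mathcal R_{\rm C}=\mathcal R_{\rm CLS}=\mathcal R_{\rm F}=\mathcal C_{\rm lin}=\mathcal C$ for every instance.*
2. *For $N=5$, there is an instance with $\mathcal R_{\rm F}\subsetneq\mathcal C_{\rm lin}$.*
3. *For every $N\ge5$, there is an instance with $\mathcal C_{\rm lin}\subsetneq\mathcal C$.*

Subsection A gives the general scheme. Subsections B, C and D prove the three parts.

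### A. General Achievable Scheme and Inner Bound

Composite coding draws its indices independently and protects them as separate sources. It therefore cannot use relations such as $(x_1-x_2)+(x_2-x_3)=x_1-x_3$ among indices held by different senders. We instead derive all indices from one admissible subspace $\mathcal Z$. The index of sender $k$ is $x_{\mathcal S_k}$ modulo the projection $\mathcal Z_{\mathcal S_k}$ of $\mathcal Z$. Define

$$d_j(\mathcal K)=\dim\{x:x_{\mathcal A_j}=0,\ x_{\mathcal S_k}\in\mathcal Z_{\mathcal S_k}\ \forall k\notin\mathcal K\}-\dim\{z\in\mathcal Z:z_{\mathcal A_j}=0\}.$$

**Proposition 2 (Dependent Composite Indices).** *Let $\mathcal Z\subseteq\bigoplus_j\mathbb F^{r_j}$ be admissible and let $t>0$. If*

$$d_j(\mathcal K)\le t\,C(\mathcal K)\qquad\text{for all } j\text{ and }\mathcal K\subseteq[1:K], \tag{4}$$

*then $(r_1/t,\dots,r_N/t)\in\mathcal C_{\rm lin}$. The closed convex hull of these points equals $\mathcal C_{\rm lin}$, and so contains $\mathcal R_{\rm F}$.*

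*Proof.* Take $n$ copies of $\mathcal Z$ and extend the field. Sender $k$ transmits $\lceil ntC_k\rceil$ random linear combinations of its index. For receiver $j$, apply Lemma 1 to

$$E=\{x:x_{\mathcal A_j}=0\}\big/\{z\in\mathcal Z:z_{\mathcal A_j}=0\},$$

with the indices as the maps $\phi_k$. By (4), the receiver determines $x$ modulo $\{z\in\mathcal Z:z_{\mathcal A_j}=0\}$. By (1), it determines $x_j$.

Conversely, let $\mathcal Z$ be the kernel of a linear code. The outputs of the senders in $\mathcal K$ are injective on the quotient space whose dimension is $d_j(\mathcal K)$. Hence $d_j(\mathcal K)\le\sum_{k\in\mathcal K}c_k$. ∎

**Remark 1.** The union over all $\mathcal Z$ is not a finite formula. However, $d_j$ is additive under direct sums, so any finite list of subspaces over a common field gives a linear program. The next result identifies a list that is optimal for a class of digraphs.

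### B. Capacity Regions

Let $\mathbf B$ be the family of distinct nonempty residual sets. For a receiver $j$ and a sender set $\mathcal K$, define two quantities.

- $\mathcal T$ is the set of messages outside $\mathcal A_j$ that no sender outside $\mathcal K$ holds.
- For $\mathcal B\in\mathbf B$, join two vertices of $\mathcal B\setminus\mathcal T$ if a sender outside $\mathcal K$ holds both. Then $\nu_{\mathcal B}$ is the number of connected components disjoint from $\mathcal A_j$.

**Proposition 3 (Disjoint Residual Cycles).** *Let $N$ be arbitrary. Suppose the members of $\mathbf B$ are pairwise disjoint and each induces a chordless directed cycle. Then $\mathcal C=\mathcal C_{\rm lin}$. This region consists of the tuples for which there are numbers $0\le s_{\mathcal B}\le\min_{i\in\mathcal B}R_i$ satisfying*

$$R(\mathcal T)+\sum_{\mathcal B\in\mathbf B}\nu_{\mathcal B}s_{\mathcal B}-s_{\mathcal B_j}\le C(\mathcal K)\qquad\text{for all }j,\mathcal K, \tag{5}$$

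*where $s_\emptyset=0$.*

*Proof.* *Achievability.* By density and scaling, assume that all quantities are integers, and put $r_i=R_i$. For each $\mathcal B$, repeat an arbitrary block of $s_{\mathcal B}$ symbols in the leading positions of all messages in $\mathcal B$. Set all other positions to zero. Let $\mathcal Z$ be the space of these vectors; it is the kernel of the usual cycle code [15].

The space is admissible because each vertex of a cycle has an out-neighbor on it. A member of $\mathbf B$ that avoids $\mathcal A_j$ lies in $\mathcal B_j$, and hence equals $\mathcal B_j$. So the second dimension in $d_j(\mathcal K)$ is $s_{\mathcal B_j}$.

A vector counted by the first dimension is free on $\mathcal T$. It has one further free block on each component counted by $\nu_{\mathcal B}$, and it vanishes elsewhere. Thus $d_j(\mathcal K)$ is the left side of (5), and Proposition 2 applies.

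*Converse.* Given codes with vanishing error, pass to a subsequence on which the limits

$$s_{\mathcal B}=\lim \tfrac1n H(M_{\mathcal B}\mid L,M_{\mathcal B^c})$$

exist. Removing a nonempty set $\Gamma$ from a chordless cycle leaves no nonempty stopping set. By the chain rule and (2),

$$H(M_\Gamma\mid L,M_{\mathcal B^c})=ns_{\mathcal B}+o(n),\qquad\emptyset\ne\Gamma\subseteq\mathcal B. \tag{6}$$

Taking $\Gamma=\{i\}$ gives $s_{\mathcal B}\le R_i$. Next, (2) gives

$$nC(\mathcal K)\ge H(L\mid L_{\mathcal K^c},M_{\mathcal A_j})=H(M\mid L_{\mathcal K^c},M_{\mathcal A_j})-ns_{\mathcal B_j}+o(n). \tag{7}$$

The set $\mathcal T$ and the counted components $\Gamma$ are pairwise disjoint and avoid $\mathcal A_j$. Also, $L_{\mathcal K^c}$ is a function of $M_{\mathcal T^c}$. The chain rule therefore gives

$$H(M\mid L_{\mathcal K^c},M_{\mathcal A_j})\ge nR(\mathcal T)+\sum_\Gamma H(M_\Gamma\mid L_{\mathcal K^c},M_{\Gamma^c}). \tag{8}$$

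Consider a component $\Gamma\subseteq\mathcal B$. Given $M_{\mathcal B^c}$, each sender outside $\mathcal K$ transmits a function of $M_\Gamma$ alone or of $M_{\mathcal B\setminus\Gamma}$ alone. These two tuples are independent, so

$$H(M_\Gamma\mid L_{\mathcal K^c},M_{\Gamma^c})=H(M_\Gamma\mid L_{\mathcal K^c},M_{\mathcal B^c})\ge ns_{\mathcal B}+o(n)$$

by (6). Substituting into (8) and (7) proves (5). ∎

**Proposition 4 (At Most Four Messages).** *If $N\le4$, then $\mathcal C=\mathcal R_{\rm C}$, and one of the following cases holds.*

*(a) The members of $\mathbf B$ are disjoint two-cycles. The capacity region is given by (5).*

*(b) After relabeling, $N=4$, $\mathcal A_1=\emptyset$ and $\mathcal B_1=\{2,3,4\}$. The capacity region consists of the tuples for which there are $\lambda_k\in[0,C_k]$ with*

$$R_1\le\sum_{k:\,1\in\mathcal S_k}(C_k-\lambda_k),\qquad R(\mathcal T)\le\sum_{k:\,\mathcal S_k\cap\mathcal T\ne\emptyset}\lambda_k \tag{9}$$

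*for all $j\in\{2,3,4\}$ and $\mathcal T\subseteq\{2,3,4\}\setminus\mathcal A_j$.*

*Proof.* A nonempty stopping set has at least two elements. A residual set of size three forces case (b). Otherwise all nonempty residual sets are two-cycles.

Suppose two of them are $\{a,b\}$ and $\{b,c\}$, with $a\neq c$. Receivers $a$ and $c$ know $M_b$, and receiver $b$ wants it. So none of these three has $b$ in its residual set. Both sets would have to belong to the one remaining receiver, which is impossible. Hence case (a) holds.

*Case (a).* By Proposition 3, it remains to show that (5) implies membership in $\mathcal R_{\rm C}$. Take $\mathcal D_j=\{j\}$ and $\gamma_{\mathcal B}=s_{\mathcal B}$. Put $\gamma_{\{i\}}=R_i-s_{\mathcal B}$ if $i\in\mathcal B\in\mathbf B$, and $\gamma_{\{i\}}=R_i$ otherwise. If no sender holds $\mathcal B=\mathcal B_j$, then (5) with $\mathcal K=\emptyset$ gives $s_{\mathcal B}=0$, so these rates are allowed. Condition (3a) holds with equality.

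The left sides of (3b) and (5) coincide. Indeed, if a sender outside $\mathcal K$ holds $\mathcal B$, the coefficient of $s_{\mathcal B}$ is zero in both. Otherwise it is $\mathbf 1[\mathcal B\not\subseteq\mathcal A_j]-|\mathcal B\cap\mathcal T|$ in both.

*Case (b), converse.* Order the senders so that those without $M_1$ come first. Along a subsequence, let $\lambda_k=\lim\frac1nH(L_k\mid L_{<k},M_1)$. Since $\mathcal A_1=\emptyset$,

$$nR_1+o(n)=I(M_1;L)=\sum_kI(M_1;L_k\mid L_{<k}).$$

The terms with $1\notin\mathcal S_k$ vanish, and each other term is at most $n(C_k-\lambda_k)+o(n)$. This proves the first inequality in (9).

For $j\ge2$, the set $\mathcal A_j$ meets $\{2,3,4\}$. Thus each $\mathcal T$ in (9) contains at most one vertex besides $j$, and $\mathcal T^*=\emptyset$. By (2),

$$nR(\mathcal T)+o(n)=\sum_kH(L_k\mid L_{<k},M_{\mathcal T^c})\le n\sum_{k:\,\mathcal S_k\cap\mathcal T\ne\emptyset}\lambda_k+o(n).$$

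*Case (b), achievability.* Take $\mathcal D_1=\{1\}$ and $\mathcal D_j=\mathcal A_j^c$ for $j\ge2$. Put $\gamma_{\{1\}}=R_1$, and let sender $k$ contribute $\lambda_k$ to the rate of the index $\mathcal S_k\setminus\{1\}$ when this set is nonempty. Then (9) gives (3a).

An index is counted in (3b) only if all senders holding it belong to $\mathcal K$. The indices other than $\{1\}$ therefore contribute at most $\sum_{k\in\mathcal K}\lambda_k$. The index $\{1\}$ contributes at most $\sum_{k\in\mathcal K}(C_k-\lambda_k)$, so (3b) holds. ∎

Together with Lemma 2, this proves part 1 of Theorem 1. In particular, the zero-error and vanishing-error capacity regions coincide for $N\le4$.

### C. The Benefit of Dependent Composite Indices

**Example 1 (an instance where $\mathcal R_{\rm F}\subsetneq\mathcal C_{\rm lin}$).** There are three senders and five receivers:

- $\mathcal S_1=\{1,3,5\}$, $\mathcal S_2=\{2,3,5\}$, $\mathcal S_3=\{1,4,5\}$;
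- $\mathcal A_1=\{2\}$, $\mathcal A_2=\{1\}$, $\mathcal A_3=\{4\}$, $\mathcal A_4=\{3\}$, $\mathcal A_5=\{1,3\}$.

With unit link capacities, let each sender transmit the XOR of its three message bits. Then $L_1\oplus L_2=M_1\oplus M_2$ and $L_1\oplus L_3=M_3\oplus M_4$, and receiver 5 decodes from $L_1$. The symmetric rate is 1, which is optimal because $R_2\le C_2$.

**Proposition 5.** *In Example 1, every tuple in $\mathcal R_{\rm F}$ satisfies*

$$3(R_1+R_2+R_3+R_4)+2R_5\le4(C_1+C_2+C_3). \tag{10}$$

The proof is in Appendix A. With unit links, (10) limits the symmetric rate of composite coding to $6/7$. This proves part 2 of Theorem 1.

### D. The Benefit of Nonlinear Coding

**Example 2 (an instance where $\mathcal C_{\rm lin}\subsetneq\mathcal C$).** There are four senders and five receivers:

- $\mathcal S_1=\{2,4\}$, $\mathcal S_2=\{3,4\}$, $\mathcal S_3=\{3,5\}$, $\mathcal S_4=[1:5]$;
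- $\mathcal A_1=\{2,5\}$, $\mathcal A_2=\{1,3\}$, $\mathcal A_3=\{1,2,4\}$, $\mathcal A_4=\{1,3,5\}$, $\mathcal A_5=\{1,4\}$.

The digraph is the bidirected five-cycle with the two additional arcs $3\to1$ and $4\to1$.

**Proposition 6.** *In Example 2, every tuple in $\mathcal C_{\rm lin}$ satisfies*

$$R_1+2R_2+R_3+R_4+2R_5\le2(C_1+C_2+C_3)+3C_4. \tag{11}$$

*For suitable link capacities, some tuple in $\mathcal C$ violates (11).*

The nonlinear code rests on the following distribution, constructed in Appendix B.

**Lemma 3.** *There are finite random variables $X=(X_2,X_3,X_4,X_5)$ and $W$, with rational joint probabilities, such that:*

*(a) $X_2-X_4-X_3-X_5$ is a Markov chain;*

*(b) $H(X_2|X_3,W)=H(X_5|X_4,W)=H(X_3|X_2,X_4,W)=H(X_4|X_3,X_5,W)=0$;*

*(c) $h_0:=I(X;W|X_2,X_5)<H(X_3|X_4,W)+H(X_4|X_3,W)$;*

*(d) $h:=I(X;W|X_3)=I(X;W|X_4)>h_0$.*

*Proof of Proposition 6.* *Linear codes.* Let $\mathcal Z$ be an admissible kernel. Let $\mathcal Z'$ and $\mathcal Z''$ be its subspaces supported on $\{2,3\}$ and $\{4,5\}$. By (1), a kernel vector with $z_1=z_4=0$ lies in $\mathcal Z'$, and one with $z_1=z_3=0$ lies in $\mathcal Z''$. Hence

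$$\sum_kc_k\ge r_2+r_3+r_5-\dim\mathcal Z',\qquad\sum_kc_k\ge r_2+r_4+r_5-\dim\mathcal Z''. \tag{12}$$

For $x_1\in\mathbb F^{r_1}$, $z'\in\mathcal Z'$ and $z''\in\mathcal Z''$, put $e=(x_1,0,z'_3,z''_4,0)$. Senders 1, 2 and 3 see $e$ as they see $z''$, $z'+z''$ and $z'$, respectively. Their outputs on $e$ therefore vanish.

Suppose the output of sender 4 also vanishes. Then $e\in\mathcal Z$, and (1) for receiver 1 gives $x_1=0$. Now $z'+z''-e=(0,z'_2,0,0,z''_5)\in\mathcal Z$, so receivers 2 and 5 give $z'_2=z''_5=0$. Receivers 3 and 4 then give $z'=z''=0$. Thus the output of sender 4 on $e$ is an injective function of $(x_1,z',z'')$, and

$$c_4\ge r_1+\dim\mathcal Z'+\dim\mathcal Z''.$$

Adding this to the two inequalities in (12) proves (11).

*A violating point.* Take the variables of Lemma 3, and let $P$ be the distribution of $X$. Set

$$R_1=h-h_0,\qquad R_j=H(X_j)\quad(j=2,3,4,5),$$

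$$C_1=I(X_2;X_4),\quad C_2=I(X_3;X_4),\quad C_3=I(X_3;X_5),\quad C_4=h.$$

By (a), $C_1+C_2+C_3=\sum_jH(X_j)-H(X)$. By (b) and (d),

$$2h=2H(X)-H(X_3)-H(X_4)-H(X_4|X_3,W)-H(X_3|X_4,W).$$

The right side of (11) minus its left side is therefore

$$h_0-H(X_3|X_4,W)-H(X_4|X_3,W),$$

which is negative by (c). It suffices to approach these rates when each link capacity is increased by an arbitrarily small $\epsilon>0$.

*Alignment by senders 1–3.* Choose $n$ so that $nP$ is integral. For $j\ge2$, represent $M_j$ by a sequence $\mathbf x_j$ in a fixed subset containing at least half of the type class of $X_j$.

A random permutation of one such sequence gives a pair of sequences a prescribed joint type with probability $2^{-nI-O(\log n)}$, where $I$ is the mutual information of that type. By the union bound, some list of $2^{nI+O(\log n)}$ permutations serves all pairs. This covering argument is due to Ahlswede [16].

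Using such lists, senders 1, 2 and 3 announce permutations $\pi_1,\pi_2,\pi_3$ for which

$$(\pi_1\mathbf x_2,\mathbf x_4),\qquad(\pi_2\mathbf x_3,\mathbf x_4),\qquad(\mathbf x_3,\pi_3\mathbf x_5)$$

have types $P_{X_2X_4}$, $P_{X_3X_4}$ and $P_{X_3X_5}$. The joint type $P'$ of

$$\tilde{\mathbf x}=(\pi_1\mathbf x_2,\ \pi_2\mathbf x_3,\ \mathbf x_4,\ \pi_2\pi_3\mathbf x_5)$$

has these three marginals. By (a), it follows that $H(P')=H(X)-D(P'\|P)$.

The three announcements and $\tilde{\mathbf x}$ determine $M_2,\dots,M_5$. So the number of these message tuples with $D(P'\|P)>\delta$ is at most

$$2^{n(C_1+C_2+C_3+H(X)-\delta)+O(\log n)}.$$

This is a fraction $2^{-n\delta+O(\log n)}$ of all of them. Hence $\tilde{\mathbf x}$ is typical for $P$ with probability tending to one.

*Binning by sender 4.* We use Wyner–Ziv coding [17, Ch. 11]. Draw $2^{n(I(X;W)+\epsilon/2)}$ words i.i.d. from $P_W$. Give each word two independent uniform labels, of rates $h_0+\epsilon$ and $h-h_0$.

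Sender 4 can compute $\tilde{\mathbf x}$. By the covering lemma, with high probability some word $\mathbf w$ is jointly typical with it. The sender chooses one without looking at the labels. It transmits the first label, and the XOR of the second label with $M_1$.

*Decoding.* Let $\mathcal T\subseteq\{2,3,4,5\}$. For a small enough typicality parameter, the expected number of words jointly typical with $\tilde{\mathbf x}_{\mathcal T}$ is at most $2^{n(I(X;W|X_{\mathcal T})+3\epsilon/4)}$. Thus $\tilde{\mathbf x}_{\mathcal T}$ and labels of total rate $I(X;W|X_{\mathcal T})+\epsilon$ identify $\mathbf w$ with high probability.

Receiver 1 knows $\tilde{\mathbf x}_2$ and $\tilde{\mathbf x}_5$. It recovers $\mathbf w$ from the first label, and then recovers $M_1$.

Every other receiver knows $M_1$, and hence both labels. It also knows $\tilde{\mathbf x}_3$ or $\tilde{\mathbf x}_4$, so it recovers $\mathbf w$ by (d). By (b), it computes its own aligned sequence letter by letter, and it undoes the permutation. Averaging over codebooks gives a deterministic code with vanishing error. ∎

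For $N>5$, add messages of rate zero, each held only by its own new sender. Fixing these messages in a linear code gives a linear code for Example 2, so (11) still holds. This proves part 3 of Theorem 1.

## V. Comparisons and Discussions

Proposition 3 replaces converses that were derived for particular instances. Consider [9, Example 2], which has fifteen unit-capacity senders and the single residual set $\{2,3\}$. Two cases of (5) are $R_1+R_2+R_3-s\le14$ and $s\le4$. Their sum is the bound $R_1+R_2+R_3\le18$ proved in [9, Appendix C]. That converse and those of [10], [11] already use residual uncertainty and conditional independence. Our observation is that the residual uncertainties $s_{\mathcal B}$ themselves parametrize an optimal code.

Five messages behave differently because residual sets can overlap. In Example 1 they are $\{1,2,5\}$ and $\{3,4,5\}$. In Example 2 they are the two-cycles $\{2,3\}$, $\{3,4\}$ and $\{4,5\}$. So the disjointness assumption in Proposition 3 cannot simply be dropped.

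Example 2 rules out every scheme whose rates can be realized by linear maps. This contrasts with the single-sender problem, where linear codes suffice for five messages [4]. Lemma 3 is related in spirit to the violations of conditional Ingleton-type inequalities in [18]. Its construction was guided by the subset structure of coded caching [19] and by induced matchings in dense graphs [20].

## VI. Conclusions

We have found the capacity region of all multi-sender instances with at most four messages, and of all instances whose residual sets are disjoint chordless cycles. Composite coding and linear coding are each optimal for all $N$-message instances exactly when $N\le4$.

The capacity region of a general five-message instance remains open. Our nonlinear construction uses very large alphabets, and we have not estimated the largest possible relative gain over linear codes.

## Appendix A: Proof of Proposition 5

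Inequality (10) is linear and homogeneous. It therefore suffices to treat one $\mathbf P$ and an integer solution of (3), realized as in Lemma 2. Write $z(\mathbf D)$ for the part of a message vector $z$ assigned to the decoding choice $\mathbf D$.

Let $\mathcal Z'$ and $\mathcal Z''$ be the subspaces of the kernel supported on $\{1,2,5\}$ and $\{3,4,5\}$. A kernel vector that vanishes on message 1 or 2 lies in $\mathcal Z''$. One that vanishes on message 3 or 4 lies in $\mathcal Z'$. Adding the four resulting rank bounds gives

$$4(c_1+c_2+c_3)\ge3(r_1+r_2+r_3+r_4)+4r_5-2(\dim\mathcal Z'+\dim\mathcal Z'').$$

It remains to prove that $\dim\mathcal Z'+\dim\mathcal Z''\le r_5$.

The map $z\mapsto z_5$ is injective on $\mathcal Z''$. Indeed, no sender holds both messages 3 and 4. So if $z\in\mathcal Z''$ has $z_5=0$, then $(0,0,z_3,0,0)$ is also in the kernel. By (1), $z_3=0$, and then $z_4=0$. By symmetry, the map is injective on $\mathcal Z'$. We show that the two images meet only in zero.

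Suppose $z'\in\mathcal Z'$ and $z''\in\mathcal Z''$ satisfy $z'_5=z''_5\ne0$. By (1), $z'_2\ne0$ and $z''_4\ne0$. Messages 2 and 4 each have only one holder, so $2\in P_2$ and $3\in P_4$.

The instance is invariant under exchanging messages $(1,2)$ with $(3,4)$ and sender 2 with sender 3. Making this exchange if necessary, we may assume that

$$(P_3\cup P_4)\setminus\{3\}\subseteq Q:=P_1\cup P_2.$$

Receivers 1 and 2 cannot distinguish $z''$ from zero. Hence all indices in $\mathcal I_Q$ vanish on $z''$.

Fix $\mathbf D$ with $z''_5(\mathbf D)\ne0$. Receiver 3 cannot distinguish $z'$ from zero, so $5\notin\mathcal D_3$. No index used in its second decoding step for $\mathbf D$ therefore involves message 5.

Let $e$ be the vector whose only possibly nonzero component is $z''_3(\mathbf D)$. A used index that omits message 3 vanishes on $e$. A used index that involves message 3 lies in $\mathcal I_Q$ and omits messages 4 and 5. It takes the same value on $e$ as on $z''$, namely zero. Since this decoding step is injective, $z''_3(\mathbf D)=0$.

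Thus, for every $\mathbf D$, at least one of $z''_3(\mathbf D)$ and $z''_5(\mathbf D)$ is zero. Put $\tilde z=(0,0,0,z''_4,z''_5)$. Sender 3 sees $\tilde z$ as it sees $z''$, so its output vanishes on $\tilde z$.

Any other sender in $P_4$ belongs to $Q$ and does not hold message 4. For each $\mathbf D$, it sees $\tilde z(\mathbf D)$ either as $z''(\mathbf D)$ or as zero. All its indices therefore vanish on $\tilde z$.

Receiver 4 cannot distinguish $\tilde z$ from zero, which contradicts $z''_4\ne0$. ∎

## Appendix B: Proof of Lemma 3

We first define a Markov chain on sets. We then represent it by finite incidence systems, and finally turn these systems into the variable $W$.

### Step 1: A Markov Chain on Sets

Let $m>2^{38}$ be a multiple of 400. Put $c=m/20$, $f=m/400$ and $\Omega=[1:m^2]$. Generate a triple $(u,\beta,x)$ as follows:

- $u$ is a uniform $m$-subset of $\Omega$;
- $\beta$ is a uniform set with $c$ points in $u$ and $f$ points outside $u$;
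- $x$ is a uniform point of $\beta$.

Let $(v,\alpha,y)$ be an independent copy, and put $a=(x,\alpha)$ and $b=(y,\beta)$. Since $u-\beta-x$ and $v-\alpha-y$ are independent Markov chains, $u-b-a-v$ is a Markov chain.

Let $\theta=(\mathbf 1[x\in u],\mathbf 1[y\in v])$. Call $\theta=(1,1)$ *good*; its probability is $(20/21)^2=400/441$. Given $\theta$, the two triples are independent, and each is uniform on a single orbit of the symmetric group of $\Omega$.

### Step 2: Incidence Systems

For each $\theta$ we construct left nodes $\ell$, right nodes $r$, and a finite set $\mathcal E$ of triples $(\ell,r,i)$. We also define functions $u(\ell)$, $a(\ell,i)$, $v(r)$ and $b(r,i)$. Put

$$\mathcal N(r,a)=\{(\ell,i):(\ell,r,i)\in\mathcal E,\ a(\ell,i)=a\},$$

and define $\mathcal N'(\ell,b)$ symmetrically. The construction will have two properties.

**(S1)** A uniform triple in $\mathcal E$ gives $(u,b,a,v)$ the distribution of Step 1 conditioned on $\theta$.

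**(S2)** All nonempty sets $\mathcal N(r,a)$ have the same size, and $i$ is constant within each of them. The same holds for the sets $\mathcal N'(\ell,b)$.

For a uniform triple, we shall bound

$$\Delta_\theta=H(a,b|u,v)-H(i|\ell,r)-H(a|r,i)-H(b|\ell,i).$$

All entropies in this step are computed for the fixed value of $\theta$.

*The three values that are not good.* Take $\ell=(u,a)$, $r=(v,b)$ and $i=1$. Let $\mathcal E$ be the support of the conditional distribution. Then (S1) holds, and (S2) follows from transitivity on each orbit. We have

$$H(a,b|u,v)=H(x|u)+H(\beta|u,x)+H(y|v)+H(\alpha|v,y).$$

Also $H(a|r)\ge H(\alpha|v,y)$ and $H(b|\ell)\ge H(\beta|u,x)$. Hence

$$\Delta_\theta\le H(x|u)+H(y|v)\le4\log m. \tag{13}$$

*The good value.* A *frame* is a sequence $\mathbf x=(x_1,\dots,x_m)$ of distinct points of $\Omega$. A *flower* is a tuple $F=(\kappa,Q_1,\dots,Q_m)$ of pairwise disjoint subsets of $\Omega$ such that:

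- $|\kappa|=c-1$;
- exactly $c-1$ of the petals $Q_i$ are empty;
- every other petal has $f+1$ points.

Flowers exist because $|\Omega|=m^2$. A frame *fits* a flower if $x_i\in Q_i$ for each nonempty petal and $x_i\in\kappa$ for each empty petal.

A left node is a pair $\ell=(\mathbf x,F')$, and a right node is a pair $r=(\mathbf y,F)$. Include $(\ell,r,i)$ in $\mathcal E$ when $\mathbf x$ fits $F$, $\mathbf y$ fits $F'$, and both $Q_i$ and $Q_i'$ are nonempty. Define

$$u(\ell)=\{x_1,\dots,x_m\},\qquad a(\ell,i)=(x_i,\ \kappa'\cup Q'_i),$$

$$v(r)=\{y_1,\dots,y_m\},\qquad b(r,i)=(y_i,\ \kappa\cup Q_i).$$

The set $\kappa\cup Q_i$ has $c$ points in $u$, including $x_i$, and $f$ points outside $u$. Given $i$, the pairs $(\mathbf x,F)$ and $(\mathbf y,F')$ are independent, and each has a permutation-invariant distribution. This proves (S1).

For (S2), fix $r$ and a value $a=(x,\alpha)$ with $\mathcal N(r,a)\ne\emptyset$. The petals of $F$ are disjoint, so $x\in Q_i$ determines $i$. Exactly $(c-1)!\,(f+1)^{m-c}$ frames fit $F$ and have $x_i=x$.

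The set $\alpha$ determines $\kappa'=(\alpha\cap v)\setminus\{y_i\}$, the petal $Q'_i$, and which petals of $F'$ are empty. Each of the other $m-c$ nonempty petals takes $f$ further points outside $v\cup\alpha$. The number of ways to choose them is constant. This proves (S2), the mirror statement following by symmetry.

The same count shows that, given $(r,i)$, the value $a$ is uniform on $(f+1)D$ possibilities, where

$$D=\binom{m-1}{c-1}\binom{m^2-m}{f}$$

counts the choices of $\alpha$ given $(v,y)$. Therefore

$$H(a|r,i)=H(b|\ell,i)=\log\big((f+1)D\big),\qquad H(a,b|u,v)=2\log(mD).$$

For each fitting pair $(\ell,r)$, at least $m-2c$ indices $i$ have both petals nonempty. It follows that

$$\Delta_{(1,1)}\le2\log\frac{m}{f+1}-\log(m-2c)\le18-\log m. \tag{14}$$

*Equalizing multiplicities.* Let $\mu$ be a common multiple of the sizes in (S2) for all four systems. Replacing every left node by $g$ copies multiplies $|\mathcal N(r,a)|$ by $g$ and leaves $|\mathcal N'(\ell,b)|$ unchanged. Right nodes behave symmetrically. These operations preserve (S1), (S2) and $\Delta_\theta$. We may therefore assume that all the sizes equal $\mu$, which gives

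$$H(\ell|r,i)=H(a|r,i)+\log\mu,\qquad H(r|\ell,i)=H(b|\ell,i)+\log\mu. \tag{15}$$

### Step 3: Random Tags

Let $\mathsf T$ be a sufficiently large finite set. Draw $\theta$ and then a uniform triple of its system. Independently of the triple, given $\theta$, draw the following *key*.

- For every possible value $a$ in Step 1, draw an independent uniform injection $t_a$ from $\{(\ell,i):a(\ell,i)=a\}$ into $\mathsf T$.
- For every right node $r$, form a table $\tau_r$. Its entry $\tau_r(a)$ is $t_a(\mathcal N(r,a))$ if $\mathcal N(r,a)\ne\emptyset$, and an independent uniform $\mu$-subset of $\mathsf T$ otherwise.
- Draw an independent uniform injection $\eta$ from the right nodes into $\mathsf T$.
- Independently draw the mirror objects $t'_b$, $\tau'_\ell$ and $\eta'$.

Let $W$ consist of $\theta$ and the key, and put

$$X_2=(u,\tau'_\ell,\eta'(\ell)),\qquad X_3=(a,t_a(\ell,i)),$$

$$X_4=(b,t'_b(r,i)),\qquad X_5=(v,\tau_r,\eta(r)).$$

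All probabilities are rational.

*Property (a).* Fix $\theta$ and the triple. The entries of $\tau_r$ are independent uniform $\mu$-subsets of $\mathsf T$, and the tag in $X_3$ is uniform in $\tau_r(a)$. The label $\eta(r)$ is uniform and independent of both. The mirror objects are independent of these and have the same description.

Thus $X$ can equivalently be generated as follows. Draw $(u,b,a,v)$ as in Step 1, and attach independent uniform tags to $a$ and $b$. Draw the table and label in $X_5$ given $X_3$ alone, and those in $X_2$ given $X_4$ alone. This proves (a).

The tables and labels are jointly independent of $(u,b,a,v)$. Given all of these, the two tags are independent and uniform on $\mu$ values each. Since $H(\theta)\le2$,

$$H(X_3,X_4|X_2,X_5)=H(a,b|u,v)+2\log\mu\le H(a,b|u,v,\theta)+2+2\log\mu. \tag{16}$$

*Property (b).* Given $W$, the variables $X_2,X_3,X_4,X_5$ are in one-to-one correspondence with $\ell$, $(\ell,i)$, $(r,i)$ and $r$, respectively. This proves (b).

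*Property (c).* The key is independent of the triple given $\theta$, so

$$H(X_3,X_4|X_2,X_5,W)=H(i|\ell,r,\theta),$$

$$H(X_3|X_4,W)=H(\ell|r,i,\theta),\qquad H(X_4|X_3,W)=H(r|\ell,i,\theta).$$

Combining these identities with (13)–(16) gives

$$\begin{aligned}
h_0-H(X_3|X_4,W)-H(X_4|X_3,W)&\le2+\mathbb E\,\Delta_\theta\\
&\le2+\tfrac{400}{441}(18-\log m)+\tfrac{164}{441}\log m\\
&\le20-\tfrac{236}{441}\log m<0 .
\end{aligned}$$

*Property (d).* The construction is symmetric under exchanging left and right, so $I(X;W|X_3)=I(X;W|X_4)$. By (b) and the independence of the label in $X_2$ from $X_3$,

$$h\ge I(X_2;W|X_3)=H(X_2|X_3)\ge\log|\mathsf T|.$$

On the other hand, (16) bounds $h_0$ independently of $|\mathsf T|$. Taking $\mathsf T$ large gives $h>h_0$. ∎
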